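\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\nrm}{nrm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open Problem}
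\numberwithin{equation}{section}

\begin{document}
\title{The Twisted Euclidean Algorithm over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheydvasser enumerated the orders in definite, rational quaternion algebras with orthogonal involution that admit a twisted Euclidean algorithm. We classify such orders in all quaternion division algebras over all number fields. Apart from a single algebra with involution, an order admits the algorithm if and only if its symmetric elements form a maximal lattice and generate a ring of class number $1$. An equivalent condition is that an associated arithmetic group has one cusp. In the totally definite case, the proof uses two recent analytic theorems in place of the generalized Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction:}

A Euclidean ring of integers has class number $1$. Weinberger \cite{Wei73} showed, assuming the generalized Riemann hypothesis (GRH), that the converse holds as soon as there are infinitely many units. Our goal is a theorem of this kind for the twisted Euclidean algorithm, whose definition we recall first.

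\begin{definition}[See \cite{She20}]
Let $R$ be a ring without zero divisors, $\sigma$ an involution on $R$, and $R^+$ the set of elements that $\sigma$ fixes. We call $R$ \emph{$\sigma$-Euclidean} if there is a function $\Phi$ from $R$ to a well-ordered set, the \emph{stathm}, with the following property: whenever $b\neq0$ and $a\sigma(b)\in R^+$, some $q\in R^+$ satisfies $\Phi(a-bq)<\Phi(b)$.
\end{definition}

Throughout, $K$ is a number field with ring of integers $\oo$, and $H$ is a quaternion division algebra over $K$ with an orthogonal involution $\ddagger$. A \emph{$\ddagger$-order} is an $\oo$-order stable under $\ddagger$. Class numbers count classes of locally principal right ideals. Sheydvasser \cite{She20} proved that a $\ddagger$-Euclidean order $\OO$ has class number $1$. For $K=\QQ$ and $H$ definite, he found all such orders, observed that the norm is always a stathm, and showed that the group
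\[
SL^\ddagger(2,\OO)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL(2,\OO)\ \middle|\ \begin{pmatrix}a&b\\c&d\end{pmatrix}^{-1}=\begin{pmatrix}d^\ddagger&-b^\ddagger\\-c^\ddagger&a^\ddagger\end{pmatrix}\right\}
\]
has one cusp. Over any $K$, by a \emph{cusp} we mean an orbit of this group on $H^+\cup\{\infty\}$ under M\"obius transformations.

\subsection{The Class Number 1 Problem:}

The class number of $\OO$ itself does not decide whether $\OO$ is $\ddagger$-Euclidean. The ring to look at is the subring $\OO_0$ generated by $\OO^+$, which is again a $\ddagger$-order. Call a lattice in $H^+$ \emph{integral} if the reduced norm maps it into $\oo$, and \emph{maximal} if it is maximal among integral lattices.

\begin{theorem}\label{main}
Let $\OO$ be a $\ddagger$-order of $H$. Exclude the case where $K=\QQ$, $H$ is definite, $\disc(H)=2$, and $\disc(\ddagger)=-22$. Then the following are equivalent.
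\begin{enumerate}
\item $\OO$ is $\ddagger$-Euclidean.
\item $SL^\ddagger(2,\OO_0)$ has exactly one cusp.
\item $\OO^+$ is a maximal lattice and $\OO_0$ has class number $1$.
\end{enumerate}
In the excluded case, the maximal $\ddagger$-orders satisfy \textup{(3)} but not \textup{(1)}.
\end{theorem}

\begin{remark}
When $H$ is totally definite and $K\neq\QQ$, the implication (3)$\Rightarrow$(1) uses two results from recent preprints. They are a zero-free half-plane due to Liu \cite{Liu26} and a theorem on shifted primes due to OpenAI \cite{OAI26b}, stated below as Theorems \ref{liu} and \ref{oai}. Either the two together or GRH will suffice. The other cases and implications do not use them.
\end{remark}

\subsection{Enumeration over Number Fields:}

Condition (3) can be read off from discriminants. Write $\disc(\ddagger)=-m$. Let $\NN$ be the product of the primes $\pp\nmid\disc(H)$ with $v_\pp(m)$ odd, and let $T$ be the set of primes $\pp\mid\disc(H)$ with $v_\pp(m)$ even.

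\begin{theorem}\label{enum}
Outside the excluded case, $H$ contains a $\ddagger$-Euclidean order if and only if one of the following holds.
\begin{enumerate}
\item $H$ is not totally definite, the ray class group of $K$ modulo the real places ramified in $H$ is trivial, and the units of $\oo$ that are positive at those places realize every pattern of quadratic residue symbols at the odd primes of $T$.
\item $H$ is totally definite, a hereditary order $\OO'$ of level $\NN$ has class number $1$, and either $T$ is empty or $T=\{\pp\}$, where $\pp\mid2$ and $N\pp+1$ divides $[\OO'^\times:\oo^\times]$.
\end{enumerate}
The $\ddagger$-Euclidean orders are then exactly the $\ddagger$-orders with $\OO^+$ maximal. They include all maximal $\ddagger$-orders.
\end{theorem}

For instance, an indefinite, rational algebra contains a $\ddagger$-Euclidean order exactly when $T$ has no odd prime, or has just one and that prime is $3$ modulo $4$. The orders $\OO'$ in (2) were tabulated by Kirschmer and Voight \cite[Table 8.2]{KV10}. It follows that totally definite examples exist over $\QQ$ and over exactly fourteen other fields, those of discriminant
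\[
5,\ 8,\ 13,\ 17;\qquad 49,\ 81,\ 148,\ 169,\ 316,\ 321;\qquad 725,\ 1957,\ 2777;\qquad 24217.
\]
In Section \ref{last} we use Theorem \ref{enum} to answer several questions from \cite{She20,She21}.

\subsection{Earlier Work and the Method of Proof:}

The later papers \cite{She21,DHIL24} concern definite algebras over $\QQ$, where the problem is one of covering space by unit balls. The implication (1)$\Rightarrow$(3) sharpens results of \cite{She20}, and it parallels results on norm Euclidean quadratic lattices by Clark \cite{Cla12} and He \cite{He26}. For ordinary Euclidean quaternion orders, see \cite{CCL13,CCL14}.

The substance of Theorem \ref{main} is (3)$\Rightarrow$(1). As in \cite{Wei73,Len77}, we use Motzkin's construction \cite{Mot49} and try to reach remainders modulo which the units represent every invertible class. We take from Harper and Murty \cite{Har04,HM04} the idea that a thin supply of such primes can be enough, thanks to a large sieve argument. Grobner \cite{Gro26} recently obtained this supply for totally real abelian fields from \cite{OAI26b}.

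Two difficulties are specific to totally definite algebras. First, the known supply cannot be placed in a prescribed Chebotarev class. We get around this by varying a quadratic subfield of $H$ in a pencil. Second, dividing by one prime factor of an element disturbs all of the other factors, and most of Section \ref{definite} is spent controlling this.

\section{Orders Generated by Symmetric Elements:}

We use the standard theory of quaternion orders \cite{Voi21} and quadratic lattices \cite{OMe63} freely. Let $H^0$ be the space of elements of trace zero. Fix $k\in H^0$ with $x^\ddagger=k\overline xk^{-1}$, so that we may take $m=\nrm(k)$. With respect to the norm form, $H^+=H^0k$ is the orthogonal complement of $k$. Hence $H^+$ has determinant $m$, and it is isotropic exactly at the places where $H$ splits. A \emph{plane} is a subspace of dimension $2$.

For $b\neq0$, we have $ab^\ddagger\in H^+$ if and only if $b^{-1}a\in H^+$. So division with remainder asks, given $\xi\in H^+\cap b^{-1}\OO$, for some $\xi'\in\xi+\OO^+$ with $\Phi(b\xi')<\Phi(b)$.

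\begin{lemma}\label{clifford}
An integral lattice $\Lambda\subset H^+$ containing $1$ generates a $\ddagger$-order $R$ with $R^+=\Lambda$. The discriminant of $R$ is the half-discriminant of $\Lambda$.
\end{lemma}

\begin{proof}
Locally, $\Lambda$ has a basis $1,e,f$. The norms and traces of $e$, $f$, and $ef$ are integral, so $1,e,f,ef$ span a ring. Since $(ef)^\ddagger=fe\neq ef$, this ring is a $\ddagger$-order with symmetric part $\Lambda$. Its discriminant is generated by $\nrm(ef-fe)$, which is half the determinant of the Gram matrix $(\tr(x\overline y))$ of $1,e,f$.
\end{proof}

From now on, $\Lambda=\OO^+$ and $R=\OO_0$. We write $\Lambda_\pp^\times=\Lambda_\pp\cap R_\pp^\times$. Note that $\OO$ is $\ddagger$-Euclidean if and only if $R$ is. Indeed, a stathm for $\OO$ restricts to one for $R$, and a stathm $\Phi$ for $R$ gives the stathm $x\mapsto\Phi(cx)$ for $\OO$, where $c$ is a positive integer with $c\OO\subset R$.

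\begin{lemma}\label{local}
If $\Lambda$ is maximal, then $\Lambda_\pp$ and $R_\pp$ are as follows. Here $u$ is a unit, $\varpi$ is a suitable uniformizer, $n(y,z)$ is the norm form of the unramified quadratic extension, and $\PP$ is the maximal ideal of the maximal order.
\[
\begin{array}{l|l|l}
&\Lambda_\pp&R_\pp\\\hline
\pp\nmid\disc(H)\NN&yz+ux^2&\Mat(2,\oo_\pp)\\
\pp\mid\NN&yz+\varpi x^2&\text{Eichler of level }\pp\\
\pp\mid\disc(H),\ \pp\notin T&n(y,z)+\varpi x^2&\text{maximal}\\
\pp\in T&ux^2+\varpi n(y,z)&\oo_\pp+\PP
\end{array}
\]
Moreover, $\Lambda$ is maximal whenever $\OO$ is a maximal $\ddagger$-order.
\end{lemma}

\begin{proof}
The displayed lattices are maximal and have the right determinant and isotropy, and maximal lattices in a given local space are isometric. By Lemma \ref{clifford}, $R_\pp$ has discriminant $(1),\pp,\pp,\pp^2$, respectively, which settles the first three rows. In the last row, $\Lambda_\pp\subset\oo_\pp+\PP$, and the latter order has discriminant $\pp^2$.

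Now let $\OO$ be a maximal $\ddagger$-order. If $\pp\mid\disc(H)$, then $\OO_\pp$ is the maximal order, so $\Lambda_\pp$ contains every vector of integral norm. Otherwise, $k$ acts on the finite tree of maximal orders containing $\OO_\pp$, and it fixes a vertex or inverts an edge. By maximality, $\OO_\pp$ is the order of that vertex or edge. After scaling, $\OO_\pp k$ is $\OO_\pp$ in the first case and its radical in the second. The lattice $\Lambda_\pp k$ is the trace zero part of this ideal, and we obtain the first or second row of the table.
\end{proof}

\begin{lemma}\label{invert}
If $\Lambda$ is maximal and $\xi\in H_\pp^+$, then some $\eta\in\xi+\Lambda_\pp$ is invertible with $\eta^{-1}\in\Lambda_\pp$. For such $\eta$, we have $R_\pp+\xi R_\pp=\eta R_\pp$.
\end{lemma}

\begin{proof}
If $\xi\in\Lambda_\pp$, take $\eta=1$. Otherwise, let $e\geq1$ be least with $\varpi^e\xi\in\Lambda_\pp$. Any $\eta\in\xi+\Lambda_\pp$ with $v_\pp(\nrm\eta)\leq-e$ will do, as $\eta^{-1}=\overline\eta/\nrm(\eta)$. If there were none, then $\nrm(\xi)$ and $\tr(\xi\overline\Lambda_\pp)$ would lie in $\varpi^{1-e}\oo_\pp$. We could then adjoin $\varpi^{e-1}\xi$ to $\Lambda_\pp$, contradicting maximality.
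\end{proof}

Let $\Sigma$ be the set of primes dividing $2\disc(H)\NN$. If $\Lambda$ is maximal and $\qq\notin\Sigma$, then $R_\qq=\Mat(2,\oo_\qq)$ acts on row vectors, and $\ddagger$ is the adjoint involution of a unimodular symmetric form. In an orthogonal basis, the form is a multiple of $\diag(1,\delta)$, and the symmetric elements are the matrices
\begin{equation}\label{sym}
\begin{pmatrix}a&c\\\delta c&e\end{pmatrix}.
\end{equation}

\begin{proposition}\label{necessary}
In Theorem \ref{main}, \textup{(1)} implies \textup{(2)} and \textup{(2)} implies \textup{(3)}, with no exception.
\end{proposition}

\begin{proof}
The maps $\xi\mapsto\xi-q$, for $q\in\Lambda$, and $\xi\mapsto-\xi^{-1}$ come from $SL^\ddagger(2,R)$. Together they carry $b^{-1}a$ to $-(a-bq)^{-1}b$. So if $R$ is $\ddagger$-Euclidean, every point can be moved to $\infty$.

Assume (2). Every $\xi\in H^+$ is $ac^{-1}=(c^\ddagger)^{-1}a^\ddagger$ with $Ra+Rc=R$. Hence $R+\xi R=d^{-1}R$, where $d=c^\ddagger\in R$. If $\xi$ lies in an integral lattice containing $\Lambda$, then $d^{-1}$ lies in the order generated by that lattice. So $\nrm(d)$ is a unit, $d\in R^\times$, and $\xi\in\Lambda$. Thus $\Lambda$ is maximal.

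Every ideal class contains some $I\supset R$ with $I_\pp=R_\pp$ for $\pp\in\Sigma$. For $\qq\notin\Sigma$, the Smith normal form in an orthogonal basis gives $I_\qq=uDR_\qq$, with $u$ a unit and $D$ diagonal. So $I_\qq$ is generated by the symmetric element $\xi_\qq=uDu^\ddagger$. Take $\xi_\qq=1$ wherever $I_\qq=R_\qq$, and choose $\xi\in H^+$ congruent to $\xi_\qq$ modulo $\Lambda_\qq$ at every prime. Then $I=R+\xi R$, which is principal.
\end{proof}

\section{Denominators and Prime Remainders:}

Until the end of Section \ref{definite}, we assume that $\Lambda$ is maximal and that $R$ has class number $1$. In adelic terms, $\widehat H^\times=H^\times\widehat R^\times$.

\begin{lemma}\label{genus}
All maximal lattices in $H^+$ are isometric. Hence an element of $\oo$ that is the norm of an element of $H_v^+$ at every place $v$ is the norm of an element of $\Lambda$.
\end{lemma}

\begin{proof}
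The maximal lattices form one genus. The rotations of $H^+$ are the maps $\xi\mapsto x\xi x^\ddagger/\nrm(x)$, and those with $x\in\widehat R^\times$ preserve $\widehat\Lambda$. So the genus has one class. The second claim follows from the Hasse--Minkowski theorem, since every vector of integral norm lies in a maximal lattice.
\end{proof}

For $\xi\in H^+$, Lemma \ref{invert} shows that $R+\xi R$ is locally principal. So it equals $d^{-1}R$ for some $d\in R$, unique up to left multiplication by a unit. We call $d$ the \emph{denominator} of the class $\xi+\Lambda$. If $b$ and $b\xi$ lie in $R$, then $b=gd$ with $g\in R$. By the same lemma, $d(\xi+\Lambda_\pp)$ contains a unit of $R_\pp$ for every $\pp$.

We call $d\in R$ a \emph{prime element of norm $\qq$} if $\nrm(d)$ generates a prime $\qq\notin\Sigma$. Let $\kappa=\oo/\qq$. If $v_\qq(\nrm x)=1$, the \emph{line of $x$ at $\qq$} is the row space of $x$ modulo $\qq$. Taking the line is a bijection from the ideals $Rd$ of norm $\qq$ to $\mathbb P^1(\kappa)$. We record two facts for $\qq\notin\Sigma$.
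\begin{enumerate}
\item[(F1)] The norm form on $\Lambda/\qq\Lambda$ is non-degenerate, so it vanishes on no plane. Hence, if $x,y\in R_\qq^\times$, every plane in $xH_\qq^+y$ contains a unit of $R_\qq$. Also, any line can be carried to any other by an element of $\Lambda_\qq^\times$, because this imposes only one linear condition.
\item[(F2)] If $d$ is a prime element of norm $\qq$, then $(H^+\cap d^{-1}R)/\Lambda$ has dimension $1$ over $\kappa$. Indeed, it is isomorphic to the space of symmetric matrices over $\kappa$ that are killed by $d$.
\end{enumerate}

\begin{lemma}\label{plane}
Let $L\subset H$ be a plane and $0\neq r_0\in L$. Let $S$ be a finite set of primes such that $L_\pp$ meets $R_\pp^\times$ for all $\pp\notin S$. For $\pp\in S$, fix an invertible $r_\pp\in L_\pp$ and a neighborhood of it. Then, for a set of primes $\qq$ of positive lower density, there is $r\in L$ such that:
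\begin{enumerate}
\item $r$ lies in the given neighborhoods for $\pp\in S$, and in $R_\pp$ for $\pp\notin S$;
\item $\nrm(r)$ generates $\qq$ away from $S$, and $\nrm(r)/\nrm(r_0)$ is totally positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The plane $F=Lr_0^{-1}$ contains $1$, so it is a quadratic field. Enlarge $S$ until $r_0\in R_\pp^\times$ and $\oo_F\subset R_\pp$ outside it, taking $r_\pp$ to be a unit at the new primes. Consider the totally positive $z\in F^\times$ that are congruent to $r_\pp r_0^{-1}$ modulo a fixed high power of each $\pp\in S$. Away from $S$, they generate precisely the ideals in one ray class of $F$. Choose a prime of degree one in that class, and put $r=zr_0$.
\end{proof}

\begin{lemma}\label{free}
Let $\xi\in H^+$ have denominator $d$, and let $S$ be a finite set containing $\Sigma$ and the primes dividing $\nrm(d)$. For $\pp\in S$, let $\xi_\pp\in\xi+\Lambda_\pp$ be such that $d\xi_\pp\in R_\pp^\times$. For each real place $v$, let $\xi_v\in H_v^+$ be invertible. Then there is $\xi'\in\xi+\Lambda$, as close to the $\xi_\pp$ as we like, such that $d\xi'$ is a prime element and $\nrm(\xi')$ has the sign of $\nrm(\xi_v)$ at each $v$. The norm of $d\xi'$ may be chosen freely from a set of positive lower density.
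\end{lemma}

\begin{proof}
By weak approximation, choose $r_0\in dH^+$ close to all of the $d\xi_\pp$ and $d\xi_v$. Then choose $r_1\in dH^+$, not proportional to $r_0$, that is close to $d$ at the finitely many primes outside $S$ where $r_0$ is not a unit. Apply Lemma \ref{plane} to the span of $r_0$ and $r_1$ with $r_\pp=r_0$, and put $\xi'=d^{-1}r$. Outside $S$, both $\xi$ and $\xi'$ are integral, so $\xi'\in\xi+\Lambda$.
\end{proof}

\section{Classification for Indefinite Algebras:}

Here strong approximation supplies enough units to write down a stathm.

\begin{theorem}\label{indefinite}
If $H$ is not totally definite, then $R$ is $\ddagger$-Euclidean. There is a stathm of the form $\Phi(b)=\prod_\qq2^{w(\qq)v_\qq(\nrm b)}$, $\Phi(0)=0$, with weights $w(\qq)\in\{4,5,6,7\}$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ consist of $\Sigma$ and the infinite places. For $\pp\in\Sigma$, let $N_\pp$ and $N_\pp^+$ be the sets of square classes of norms from $R_\pp^\times$ and $\Lambda_\pp^\times$. At an infinite place, use the invertible elements of $H_v$ and $H_v^+$ instead. By Lemma \ref{local}, $N_v^+=N_v$ unless $v$ is a dyadic prime in $T$. In that case $N_v$ has at least four elements, and $N_v^+$ omits only the class of $-m$. So $\mathcal N=\prod_{\mathcal V}N_v$ and $\mathcal N^+=\prod_{\mathcal V}N_v^+$ satisfy $\mathcal N=\mathcal N^+\mathcal N^+$. The norm of a prime element $d$ has a class $[d]\in\mathcal N$.

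Fix a non-square $\varepsilon\in\oo^\times$, and let $\chi=\prod_{\mathcal V}(\varepsilon,\cdot)_v$ be the product of Hilbert symbols. By the product formula, $\chi([d])=(\varepsilon/\qq)$ if $d$ has norm $\qq$. Hence $\chi(t)=-1$ for some $t\in\mathcal N$. If a component $t_v$ lies outside $N_v^+$, multiply it by a non-trivial element of $N_v$ in the kernel of $(\varepsilon,\cdot)_v$. We may thus assume $t\in\mathcal N^+$.

For $\qq\notin\Sigma$, put $w(\qq)=4$ if some prime element $d$ of norm $\qq$ has $[d]=t$. Failing that, put $w(\qq)=5$ if one has $[d]\in t\mathcal N^+$, and put $w(\qq)=6$ otherwise. For $\qq\in\Sigma$, put $w(\qq)=7$. Since $\Phi$ is multiplicative, it suffices to show that if $\xi$ has denominator $d$, then $\Phi(d\xi')<\Phi(d)$ for some $\xi'\in\xi+\Lambda$.

If $d$ is a unit, take $\xi'=0$. If $d$ is neither a unit nor a prime element, then $\Phi(d)\geq2^7$, and Lemma \ref{free} gives $\Phi(d\xi')\leq2^6$. So let $d$ be a prime element of norm $\qq$. By strong approximation, the group $R^1$ of units of norm $1$ maps onto $SL(2,\kappa)$. Hence any other prime element of norm $\qq$ lies in $R^\times dR^1$. After multiplying $d$ on the left by a unit, we may therefore assume that $d$ is the element in the definition of $w(\qq)$. Lemma \ref{free} lets us multiply $[d]$ by any element of $\mathcal N^+$, and this lowers the weight if it is $5$ or $6$.

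Finally, suppose $[d]=t$. By Lemma \ref{genus}, there is $y\in\Lambda$ with $\nrm(y)=\nrm(d)$. Modulo $\qq$, both $\nrm(d)\xi$ and $\nrm(d)y^{-1}$ are symmetric matrices of rank one. The group $SL(2,\kappa)$ has two orbits on such matrices, and multiplication by the non-residue $\varepsilon$ exchanges them. So $\xi+\Lambda$ contains $\xi'=\lambda uy^{-1}u^\ddagger$ for some $u\in R^1$ and $\lambda\in\{1,\varepsilon\}$. As $\xi'^{-1}\in\Lambda$, we get $d^{-1}R=\xi'R$, so $d\xi'$ is a unit.
\end{proof}

\section{Primes Modulo Which the Units Surject:}\label{artin}

In this section and the next, $K$ is totally real of degree $n\geq2$ and has narrow class number $1$. For each prime $\qq$, fix a totally positive generator $\pi_\qq$. We call $\qq$ an \emph{Artin prime} if $\oo^\times\to(\oo/\qq)^\times$ is onto. A set $\mathcal A$ of primes is \emph{large} if
\[
\limsup_{x\to\infty}\frac{(\log x)^2}{x}\#\{\qq\in\mathcal A: N\qq\leq x\}>0,
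\]
and \emph{small} otherwise. Finite unions of small sets are small. By compactness, every large set $\mathcal A$ therefore has a \emph{limit}: an element $\rho\in\widehat\oo^\times$ such that $\{\qq\in\mathcal A:\pi_\qq\equiv\rho\bmod\mathfrak m\}$ is large for every ideal $\mathfrak m\neq0$.

Here are our two analytic inputs. The first builds on \cite{OAI26a}, and Liu proves it with a slightly smaller constant.

\begin{theorem}[Main Theorem of \cite{Liu26}]\label{liu}
No finite-order Hecke $L$-function of any number field vanishes in the half-plane $\operatorname{Re}s>7/8$.
\end{theorem}

\begin{theorem}[Proposition 2.1 of \cite{OAI26b}, with $c=2$, $u=-1$]\label{oai}
Let $M$ be a positive multiple of $8$. For all large $x$, there are $\gg_Mx/(\log x)^2$ primes $p\in(x,2x)$ with $p\equiv-1\bmod M$ and $p-1=2rQ$, where $Q>x^{0.9}$ is prime and all prime factors of $r$ lie between $\exp((\log x)^{0.1})$ and $\exp((\log x)^{0.3})$.
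\end{theorem}

Let $\chi$ be a ray class character modulo $\mathfrak f$ of a number field $E$ of degree $n_E$ and absolute discriminant $d_E$. Theorem \ref{liu} and the explicit formula \cite[Chapter 5]{IK04} give
\begin{equation}\label{pnt}
\sum_{N\mathfrak Q\leq x}\chi(\mathfrak Q)\log N\mathfrak Q=\delta_\chi x+O\left(x^{7/8}\log x\,\bigl(\log(d_EN\mathfrak f)+n_E\log x\bigr)\right),
\end{equation}
with an absolute implied constant. Here $\delta_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise.

\begin{proposition}\label{supply}
Let $\pp$ be a dyadic prime and $c\in K_\pp^\times$. The set of Artin primes $\qq$ with $\pi_\qq\notin cK_\pp^{\times2}$ is large.
\end{proposition}

\begin{proof}
We follow Hooley's method \cite{Hoo67}. For $n=2$, the argument is that of \cite{OAI26b,Gro26}. Consider primes $\qq$ of degree one with $N\qq\equiv3\bmod4$. The index $I(\qq)$ of the image of $\oo^\times$ is odd, because $-1$ is a non-residue. Fix a fundamental unit $\varepsilon$. If a prime $\ell$ divides $I(\qq)$, then $\ell\mid N\qq-1$ and $\qq$ splits completely in $K_\ell=K(\zeta_\ell,\varepsilon^{1/\ell})$.

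For $\ell>d_K$, the field $K_\ell$ has degree $\ell(\ell-1)$ over $K$, and $\log d_{K_\ell}\ll\ell^2\log\ell$. Its maximal abelian subextension $K(\zeta_\ell)$ is totally ramified above $\ell$. Fix a narrow ray class group of $K$ of order $h$, with modulus prime to $\ell$. Its non-trivial characters remain non-trivial when composed with $N_{K_\ell/K}$. So by \eqref{pnt}, the primes in a given class that split completely in $K_\ell$ satisfy
\begin{equation}\label{kummer}
\sum_{N\qq\leq x}\log N\qq=\frac{x}{h\ell(\ell-1)}+O\left(x^{7/8}(\log x)^2\right)\qquad(d_K<\ell\leq x).
\end{equation}
We also use the bound of Gupta and Murty \cite{GM84}:
\begin{equation}\label{order}
\#\{\qq:\text{the image of $\oo^\times$ has at most $y$ elements}\}\ll y^{n/(n-1)}.
\end{equation}
Indeed, by the pigeonhole principle, such a $\qq$ divides $\eta-1$ for one of the $O(y)$ units $\eta\neq1$ whose exponents in a system of fundamental units are at most $y^{1/(n-1)}$ in size. Each $\eta-1$ has $O(y^{1/(n-1)})$ prime factors.

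\emph{The case $n=2$.} Apply Theorem \ref{oai} with $M=8d_K$. The resulting primes split as $p=\pi_\qq\pi_{\qq'}$, up to the square of a unit. If $I(\qq)>1$, then $I(\qq)$ is divisible by $Q$ or by a prime factor of $r$. By \eqref{order} and \eqref{kummer}, respectively, this happens for $o(x/(\log x)^2)$ primes. For the remaining $p$, both $\qq$ and $\qq'$ are Artin primes. Now $K$ has a unit of norm $-1$, whereas $-1$ is not a norm from $\QQ_2(\sqrt{-1})$. So $-1$ is not a square in $K_\pp$, and neither is $p\equiv-1\bmod8$. Hence $\pi_\qq$ and $\pi_{\qq'}$ do not both lie in $cK_\pp^{\times2}$.

\emph{The case $n\geq3$.} Let $\eta$ be a unit of norm $-1$. Since $\oo_\pp^\times$ has at least four square classes, we can choose $\omega\in\oo_\pp^\times$ with $N_{K_\pp/\QQ_2}(\omega)\equiv1\bmod4$ and $\eta\omega\notin cK_\pp^{\times2}$. Fix $w>d_K$ large and $\epsilon>0$ small. Consider the narrow ray class modulo $8\prod_{\ell\leq w}\ell$ given by a generator congruent to $\eta\omega$ at $\pp$ and to $\eta$ at the other primes. Its primes satisfy $\pi_\qq\notin cK_\pp^{\times2}$, $N\qq\equiv3\bmod4$, and $N\qq\equiv-1\bmod\ell$ for odd $\ell\leq w$.

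Weight its primes of degree one by $\phi(N\qq/x)\log N\qq$, where $\phi\geq0$ is smooth, is supported in $[1/2,1]$, and has integral $1$. The total weight is $(1+o(1))x/h$. We bound the weight of those with $\ell\mid I(\qq)$ for some prime $\ell>w$. By \eqref{kummer}, the range $\ell\leq x^{1/8-\epsilon}$ contributes at most $x/(hw)+o(x)$. By \eqref{order}, the range $\ell>x^{1/n+\epsilon}$ contributes $o(x)$.

In the remaining range we use only that $\ell\mid N\qq-1$. Let $\Psi(f)$ be the sum of $f(\qq^j)\phi(N\qq^j/x)\log N\qq$ over all prime powers. We claim that for each character $\chi$ of our ray class group, and for $x^{1/9}\leq Q\leq x^{1/n+\epsilon}$,
\begin{equation}\label{bv}
\frac1Q\sum_{Q<\ell\leq2Q}\ \sum_{\substack{\psi\bmod\ell\\\psi\neq\psi_0}}\left|\Psi\bigl(\chi\cdot(\psi\circ N)\bigr)\right|\ll x^{1-1/50}.
\end{equation}
Apply Vaughan's identity for ideals with both parameters equal to $U=x^{1/20}$. The character $f=\chi\cdot(\psi\circ N)$ is non-principal, and its modulus has norm $O(Q^n)$. In the linear sums, the outer variable $\mathfrak a$ has norm at most $U^2$. The inner sum is $\sum_{\mathfrak b}f(\mathfrak b)(\log N\mathfrak b)^j\phi(N\mathfrak{ab}/x)$, with $j=0$ or $1$. Moving its Mellin integral to $\operatorname{Re}s=\epsilon$ and using the convexity bound shows that it is $\ll Q^{n/2}x^{O(\epsilon)}\ll x^{1/2+O(\epsilon)}$. So the linear sums contribute $QU^2x^{1/2+O(\epsilon)}\leq x^{14/15+O(\epsilon)}$. In the bilinear sum, both variables have norm greater than $U$. Separate them by Mellin inversion, collect ideals of equal norm, and apply Cauchy--Schwarz and the large sieve for Dirichlet characters \cite[Chapter 7]{IK04}. This gives $x^{O(\epsilon)}(Qx^{1/2}+xU^{-1/2}+xQ^{-1})$, proving \eqref{bv}.

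Hence the remaining range contributes at most $(x/h)\sum1/(\ell-1)+o(x)$. Altogether, the proportion of the weight carried by non-Artin primes is at most
\[
\frac1w+\log\frac{1/3+\epsilon}{1/8-\epsilon}+o(1).
\]
This is less than $1$ for suitable $w$ and $\epsilon$, since $\log(8/3)<0.99$.
\end{proof}

\begin{remark}
Under GRH, Theorem \ref{liu} is immediate, and the ray class in the last case contains a positive density of Artin primes for every $n\geq2$, by \cite{Len77}. So Theorem \ref{oai} is then not needed.
\end{remark}

\section{Pencils of Quadratic Subfields:}

Let $H$ be totally definite. A large set of primes may well avoid a given ray class of a given quadratic subfield of $H$. We show that it cannot do so for all members of a pencil.

\begin{proposition}\label{pencil}
Let $\mathcal A$ be a large set with limit $\rho$, let $S\supset\Sigma$ be finite, and let $t_1,t_2$ be totally positive $S$-units. Let $\Theta\subset H^0$ be a plane such that $\Theta_\pp$ meets $R_\pp^\times$ for all $\pp\notin S$. For each $\pp\in S$, suppose we are given an invertible $\theta_\pp\in\Theta_\pp$ and $z_{1,\pp},z_{2,\pp}\in K_\pp[\theta_\pp]$ with $t_i\nrm(z_{i,\pp})=\rho_\pp$. Then there are $\theta\in\Theta$ and $z_1,z_2\in K[\theta]$ such that:
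\begin{enumerate}
\item $z_i$ is as close as we like to $z_{i,\pp}$ for $\pp\in S$, and $z_i\in R_\pp$ for $\pp\notin S$;
\item $t_1\nrm(z_1)$ and $t_2\nrm(z_2)$ generate two distinct primes of $\mathcal A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_\pp=K_\pp[\theta_\pp]$ and $U_\pp=1+\pp^e\oo_{E_\pp}$, with $e$ large. If $\theta\in\Theta_\pp$ is close to $\theta_\pp$, there is an isomorphism $E_\pp\to K_\pp[\theta]$ that is close to the inclusion of $E_\pp$ in $H_\pp$. So we can fix $e$ and a neighborhood of each $\theta_\pp$ such that the image of $z_{i,\pp}U_\pp$ is always as close to $z_{i,\pp}$ as required.

By Lemma \ref{plane}, for a set $\mathcal L$ of primes $\el\notin S$ of positive lower density, there is $\theta_\el\in\Theta$ in these neighborhoods, integral outside $S$, whose norm generates $\el$ away from $S$. The field $F_\el=K[\theta_\el]$ is totally imaginary, ramified at $\el$, and unramified at the other primes outside $S$. For $\pp\notin S$, its integers lie in $\oo_\pp[\theta_\el]\subset R_\pp$. Its discriminant is $O(N\el)$, so its ray class group $C_\el$ modulo $\prod_S\pp^e$ has order $O(N\el^{2/3})$.

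Let $C$ be the quotient of $\widehat K^\times$ by the totally positive elements of $K$, the groups $\nrm(U_\pp)$ for $\pp\in S$, and the groups $\oo_\pp^\times$ for $\pp\notin S$. This finite group does not depend on $\el$. The norm $C_\el\to C$ is onto, because $F_\el$ is ramified at $\el$. Let $c\in C$ be the class of the ideals with a totally positive generator lying in $\rho_\pp\nrm(U_\pp)$ for all $\pp\in S$. Then $\mathcal A\cap c$ is large.

Fix $i$. Away from $S$, the elements of $F_\el$ that lie in $z_{i,\pp}U_\pp$ for all $\pp\in S$ generate precisely the ideals of one class $c_\el\in C_\el$, and $c_\el$ has norm $c$. Let $f_\el(\qq)\leq2$ be the number of primes in $c_\el$ with relative norm $\qq$. If $f_\el(\qq)>0$, then $F_\el$ contains an element $z_i$ satisfying (1) for which $t_i\nrm(z_i)$ generates $\qq$.

These conditions are pairwise independent. Let $L_\el/F_\el$ and $L/K$ be the class fields of $C_\el$ and $C$; all are Galois over $K$. For $\el\neq\el'$, the field $M=L_\el\cap L_{\el'}$ contains $L$ and is unramified at the primes outside $S$. So $M\cap F_\el=K$, and $\Gal(M/K)$ is a quotient of $C_\el$, hence abelian. Since $MF_\el\subset L_\el$, the Artin map of $M/K$ kills each $\nrm(U_\pp)$. Thus $M=L$, and
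\[
\Gal(L_\el L_{\el'}/F_\el F_{\el'})=C_\el\times_CC_{\el'}.
\]
For $\qq\neq\el,\el'$, the product $f_\el(\qq)f_{\el'}(\qq)$ counts the primes of $F_\el F_{\el'}$ with relative norm $\qq$ and Frobenius $(c_\el,c_{\el'})$.

Choose $x$ large such that $\mathcal A\cap c$ has $\gg x/(\log x)^2$ elements of norm at most $x$, and split these into two halves $\mathcal A_1,\mathcal A_2$. Put $X=(\log x)^{12}$, $\varphi_\el=f_\el|C_\el|/|C|$, and
\[
\langle f,g\rangle=\frac{|C|}{x}\sum_{\qq\in c,\ N\qq\leq x}f(\qq)g(\qq)\log N\qq.
\]
Apply \eqref{pnt} over $K$, $F_\el$, and $F_\el F_{\el'}$, where $\el\neq\el'$ have norm at most $X$. We find that $\langle1,1\rangle$, $\langle\varphi_\el,1\rangle$, and $\langle\varphi_\el,\varphi_{\el'}\rangle$ are all $1+O(x^{-1/9})$. Also $\langle\varphi_\el,\varphi_\el\rangle\ll X^{2/3}$.

Suppose that $f_\el$ vanishes on $\mathcal A_i$ for $Y$ of the primes $\el\in\mathcal L$ of norm at most $X$. The sum $g$ of $\varphi_\el-1$ over these $\el$ equals $-Y$ on $\mathcal A_i$. Therefore
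\[
Y^2(\log x)^{-2}\ll\langle g,g\rangle\ll YX^{2/3}+Y^2x^{-1/9},
\]
so $Y\ll X^{5/6}$. As $\mathcal L$ has $\gg X/\log X$ elements of norm at most $X$, some $\el$ works for both $i=1$ and $i=2$.
\end{proof}

\section{Classification for Totally Definite Algebras:}\label{definite}

Let $H$ be totally definite. We begin with two lemmas about the primes in $\Sigma$.

\begin{lemma}\label{exceptional}
The field $K$ has narrow class number $1$, and every prime in $T$ is dyadic. There is at most one prime that either lies in $T$, or divides $\NN$ and has norm $2$.
\end{lemma}

\begin{proof}
Taking norms in $\widehat H^\times=H^\times\widehat R^\times$ shows that $\widehat K^\times$ is generated by $\nrm(\widehat R^\times)$ and the totally positive elements of $K$. So the narrow class number is $1$, and totally positive units are squares. It follows that $\nrm(R_\pp^\times)=\oo_\pp^\times$ for all $\pp$, which fails at an odd prime of $T$.

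At a prime $\pp$ of either kind in the last claim, $R_\pp^\times/\oo_\pp^\times$ is a pro-$2$ group, and $R_\pp^\times$ has odd index $N\pp+1$ in the unit group of a maximal order. Suppose there are two such primes $\pp_1,\pp_2$. Let $R'$ be obtained from $R$ by passing to a maximal order at $\pp_1$. The finite group $R'^\times/\oo^\times$ embeds in $R_{\pp_2}^\times/\oo_{\pp_2}^\times$, so it is a $2$-group. Since $R$ has class number $1$, this group acts transitively on the $N\pp_1+1$ cosets of $R_{\pp_1}^\times$, which is impossible.
\end{proof}

If $\NN$ has a prime factor of norm $2$, we call it $\pp_0$ and say that $R$ is \emph{obstructed}. In that case $T$ is empty. If $R$ is not obstructed, conditions involving $\pp_0$ are to be ignored. Let $G_\pp$ be the group generated by $\Lambda_\pp^\times$.

\begin{lemma}\label{generation}
We have $G_\pp=R_\pp^\times$ for $\pp\neq\pp_0$. For $\pp=\pp_0$, the following hold.
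\begin{enumerate}
\item $G_\pp$ is open and has index $2$ in $R_\pp^\times$.
\item If $\eta\in\Lambda_\pp$ and $v_\pp(\nrm\eta)=1$, then $1+\eta q\in R_\pp^\times\setminus G_\pp$ for some $q\in\Lambda_\pp$.
\item There is $\tau_0\in R_\pp$ with $v_\pp(\nrm\tau_0)=1$ such that $\tau_0H_\pp^+$ contains, in each coset of $G_\pp$, elements of every unit norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\in R_\pp^\times$. If $H_\pp^+\cap bH_\pp^+$ contains a unit $y$, then $b=y(y^{-1}b)\in G_\pp$. In the first and third rows of Lemma \ref{local}, the norm form modulo $\pp$ vanishes on no plane, so $y$ exists.

Let $\pp\in T$. If $b\notin\oo_\pp+\PP^2$, then $F=K_\pp(b)$ is a ramified extension. The plane $H_\pp^+\cap bH_\pp^+$ is the orthogonal complement of $Fk$, so it is a left $F$-module and contains an element $y$ of unit norm. If $b\in\oo_\pp+\PP^2$, first multiply $b$ by $1+j$, where $j\in\Lambda_\pp$ has $v_\pp(\nrm j)=1$.

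Let $\pp\mid\NN$. One of the two isotropic basis vectors of $yz+\varpi x^2$ may be scaled to have trace $1$, and it is then an idempotent. So we may assume that
\[
R_\pp=\left\{\begin{pmatrix}a&x\\\varpi z&e\end{pmatrix}: a,e,x,z\in\oo_\pp\right\},
\]
with $\Lambda_\pp$ given by $x=z$. If $x$ and $z$ are units, then $b\diag(x,z)$ is symmetric, so $b\in G_\pp$. Right multiplication by $\left(\begin{smallmatrix}1&t\\\varpi t&1\end{smallmatrix}\right)$ replaces $(x,z)$ by $(x+at,z+et)$. Some $t$ makes both entries units, unless $N\pp=2$ and $x\not\equiv z$. When $N\pp=2$, the map $b\mapsto x+z\bmod\pp$ is a homomorphism that kills $\Lambda_\pp^\times$. This proves the first claim and (1).

For (2), write $\eta=\left(\begin{smallmatrix}a&x\\\varpi x&e\end{smallmatrix}\right)$. If $a,e\in\pp$, then $x$ is a unit and we take $q=\diag(1,0)$. Otherwise exactly one of $a,e$ is a unit, and we take $q=\left(\begin{smallmatrix}0&1\\\varpi&0\end{smallmatrix}\right)$. For (3), take $\tau_0=\diag(\varpi,1)$. Then $\tau_0H_\pp^+$ contains all of the matrices $\left(\begin{smallmatrix}a&\varpi x\\\varpi x&e\end{smallmatrix}\right)$.
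\end{proof}

Assume for the rest of the section that $K\neq\QQ$. By Proposition \ref{supply} and Lemma \ref{exceptional}, the Artin primes have a limit $\rho$ with $\rho_\pp\notin-mK_\pp^{\times2}$ for $\pp\in T$. Thus $\rho_\pp\in\nrm(\Lambda_\pp^\times)$ for every $\pp\in\Sigma$. We fix this $\rho$.

The map $x^*=kxk^{-1}$ is an automorphism of $(R,\ddagger)$, and it acts on $H^+$ as quaternion conjugation. If $x$ has line $u$ at $\qq$, then $x^*$ has the perpendicular line $u^\perp$. A prime element $d$ is \emph{generic} if $Rd^*\neq Rd$, that is, if its line is anisotropic. A non-generic $d$ satisfies $d^*=\gamma d$ for one of the finitely many $\gamma\in R^1$. The solutions of each such equation form at most a plane, so all non-generic prime elements lie in a finite union $\mathcal X$ of planes. We can therefore make the prime elements that we construct generic by moving the local data at one prime off $\mathcal X$.

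We use two sets of \emph{targets}. The first is $\TT_1=R^\times$. If $R$ is obstructed, let $\tau_1$ generate the left ideal that equals $R_{\pp_0}\tau_0$ at $\pp_0$ and is trivial elsewhere, and put $\TT_2=R^\times\tau_1\cup R^\times\tau_1^*$. For a target $\tau$ and $\pp\in\Sigma$, put
\begin{align*}
Y_\pp(\tau)&=\{y\in R_\pp^\times\cap\tau H_\pp^+:\nrm(y)\in\rho_\pp K_\pp^{\times2}\},\\
Z_\pp(\tau)&=\{x\in R_\pp^\times\setminus K_\pp\tau:\nrm(x)\in\rho_\pp K_\pp^{\times2},\ xH_\pp^+\cap Y_\pp(\tau)\neq\emptyset\}.
\end{align*}
The set $Z_\pp(\tau)$ is open, since the plane $xH_\pp^+\cap\tau H_\pp^+$ varies continuously with $x$. It contains $Y_\pp(\tau)\setminus K_\pp\tau$, which is non-empty and dense in $Y_\pp(\tau)$.

\begin{definition}
Fix $\TT=\TT_1$ or $\TT_2$, and let $d$ be a prime element.
\begin{enumerate}
\item The \emph{depth} of $d$ is the least $e\geq0$ such that, for some $\tau\in\TT$, we have $d\in Z_\pp(\tau)(\Lambda_\pp^\times)^e$ for all $\pp\in\Sigma$. It is infinite if there is no such $e$.
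\item $d$ is \emph{prepared} if it is generic and, for some $\tau\in\TT$, we have $d\in Y_\pp(\tau)$ for all $\pp\in\Sigma$. In particular $d^{-1}\tau\in H^+$, and $d$ has depth $0$.
\item $d$ is \emph{ripe} if it is prepared and its norm is an Artin prime.
\end{enumerate}
\end{definition}

These notions depend only on $Rd$, because norms of units are squares, and they are unchanged by $d\mapsto d^*$. By Lemma \ref{generation}, every prime element has finite $\TT_2$-depth. It has finite $\TT_1$-depth if $R$ is unobstructed or if it lies in $G_{\pp_0}$. Let $\mathcal P$ be the set of norms of generic prime elements of finite $\TT_1$-depth.

\begin{lemma}\label{small}
The complement of $\mathcal P$ is small. So is the set of primes $\qq$ that satisfy $\pi_\qq\in\rho_\pp K_\pp^{\times2}$ for all $\pp\in\Sigma$ but are not norms of prepared elements.
\end{lemma}

\begin{proof}
Let $\tau$ be a target and $\mathcal B$ a large set with limit $\rho'$. Suppose that for each $\pp\in\Sigma$ there is $y_\pp\in R_\pp^\times\cap\tau H_\pp^+$ of norm $\rho'_\pp$. After perturbing and rescaling, we may assume that $y_\pp$ lies off $\mathcal X$ and that the trace zero part $\theta_\pp$ of $y_\pp\tau^{-1}$ is invertible. Apply Proposition \ref{pencil} with $S=\Sigma$, $\Theta=H^0\cap\tau H^+\tau^{-1}$, $t_i=\nrm(\tau)$, and $z_{i,\pp}=y_\pp\tau^{-1}$; the hypothesis on $\Theta$ holds by (F1). Then $z_1\tau$ is a generic prime element of $\tau H^+$ with norm in $\mathcal B$.

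This proves the second claim. If $R$ is obstructed, then $T$ is empty and the argument applies with $\tau=1$ to every $\rho'$, proving the first claim. If $R$ is unobstructed, then $\mathcal P$ contains every prime outside $\Sigma$.
\end{proof}

We now set up Motzkin's construction. Let $W_0=\{0\}$. Let $W_{i+1}$ consist of $W_i$ and those $b\in R\setminus\{0\}$ such that every class in the finite group $(H^+\cap b^{-1}R)/\Lambda$ contains some $\xi'$ with $b\xi'\in W_i$. Call $b$ \emph{bad} if it lies in no $W_i$. If there are no bad elements, then $\Phi(b)=\min\{i:b\in W_i\}$ is a stathm.

Suppose that bad elements exist. Each bad $b$ has a \emph{blocking class} $\xi+\Lambda$, meaning that $b\xi'$ is bad for every $\xi'\in\xi+\Lambda$. We call the elements $b\xi'$ \emph{responses}, and we call the denominator $d$ of the class a \emph{blocking denominator}. It is not a unit. Writing $b=gd$, the responses are the elements $gr$ with $r\in d(\xi+\Lambda)$.

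If $\qq\in\mathcal P$ divides $\nrm(b)$ exactly once, then $Rb+R\qq$ is generated by a prime element, which we call the \emph{factor} of $b$ at $\qq$. It has the same line $u$ as $b$. If $\xi'$ is a unit at $\qq$, the factor of $b\xi'$ at $\qq$ has line $u\xi'$. By Lemma \ref{free} and (F1), we can always find a \emph{free response} $gr$ with the following properties.
\begin{itemize}
\item $r$ is a generic prime element. Its norm lies in $\mathcal P$, does not divide $\nrm(b)$, and avoids any given small set.
\item At each $\pp\in\Sigma$, $r$ is close to any prescribed unit in $d(\xi+\Lambda_\pp)$.
\item The factors of $b$ at primes not dividing $\nrm(d)$ are replaced by any prescribed prime elements of the same norms.
\end{itemize}

Let $\Omega(b)$ be the number of primes dividing $\nrm(b)$, counted with multiplicity. Let $J(b)$ be the same count with $\pp_0$ and the norms of the factors of $b$ omitted, and let $\nu(b)=v_{\pp_0}(\nrm b)$. Let $B$ be the set of bad elements for which $(\Omega,J)$ is lexicographically least. Taking a free response shows that a blocking denominator of $b\in B$ is a factor of $b$ or has norm $\pp_0$, and that free responses lie in $B$. Call $b$ \emph{clean} for $\TT$ if all of its factors are generic and have finite depth.

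\begin{proposition}\label{core}
If $B$ contains an element that is clean for $\TT$, then it contains a clean element, with the same value of $\nu$, that has a blocking denominator which is ripe or has norm $\pp_0$.
\end{proposition}

\begin{proof}
Let $B_0$ be the set of clean elements of $B$ with the given value of $\nu$. Suppose that every blocking denominator of every element of $B_0$ is a factor that is not ripe. Consider a response $gr$ to $gd\in B_0$, where $r$ is a generic prime element with a new norm in $\mathcal P$. Then $r$ has finite depth, as $d^{-1}r\in\Lambda_\pp^\times$ for $\pp\in\Sigma$. So $gr\in B_0$, provided the other factors remain generic and of finite depth. We say that the response is \emph{neutral} if the line $u$ of each other factor becomes $u$ or $u^\perp$. A neutral response preserves the depth of each other factor, and whether it is generic, prepared, or ripe.

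We will use the following computation twice. Work in an orthogonal basis whose first vector spans $u$, as in \eqref{sym}. If $\zeta=\left(\begin{smallmatrix}a&c\\c'&e\end{smallmatrix}\right)$ with $c$ a unit, put
\[
M(\zeta)=\begin{pmatrix}0&1\\\delta&(e-a)/c\end{pmatrix}.
\]
Then $M(\zeta)$ is symmetric, has determinant $-\delta$, and carries $u$ to $u^\perp$. Multiplying out shows that $M(\zeta)^{-1}\zeta$ is symmetric too.

Let $B_1\subset B_0$ consist of the elements with the most ripe factors, and let $B_2\subset B_1$ consist of those with the most prepared factors.

\smallskip
\emph{Step 1: no blocking denominator of an element of $B_1$ is prepared.}
Suppose that $b=gd\in B_1$, where $d$ is a prepared blocking denominator of norm $\qq_0$. Choose $\tau\in\TT$ with $\zeta=d^{-1}\tau\in H^+$. By (F2), the blocking class contains $\lambda\zeta$ for some $\lambda\in\oo\setminus\qq_0$. Call a pair of invertible elements $(r,r')$ a \emph{bridge} if
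\[
d^{-1}r,\quad r^{-1}r',\quad r'^{-1}\tau
\]
are all symmetric.

The space $V=dH^+\tau^{-1}$ contains $1$ and is the orthogonal complement of $k'=dk\tau^{-1}$. So $k'\in H^0$, $V$ is the set of symmetric elements for the involution $x\mapsto k'\overline xk'^{-1}$, and $V=K\oplus\Theta$ for a plane $\Theta\subset H^0$. Write $r=z_1\tau$ and $r'=z_2d$. Then $(r,r')$ is a bridge if and only if $z_1$, $z_2^{-1}$, and $z_2^{-1}z_1$ lie in $V$. A product of two symmetric elements is symmetric exactly when they commute. Hence the bridges are the pairs with $z_1,z_2\in K[\theta]$ for some non-zero $\theta\in\Theta$. The same holds over completions, and modulo any $\qq\notin\Sigma\cup\{\qq_0\}$.

Let $S$ consist of $\Sigma$ and the norms of the factors of $b$. At each $\pp\in S$, we construct a local bridge with $\theta$ invertible and with $r,r'$ units of norm $\rho_\pp$.

For $\pp\in\Sigma$, take $r=r'=\mu d$ for a suitable $\mu\in\oo_\pp^\times$. This is possible because $d$ is prepared.

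At $\qq_0$, take $r=r'=\lambda\tau+\mu d$, whose norm is
\[
\lambda^2\nrm(\tau)+\lambda\mu\nrm(\tau)\tr(\zeta^{-1})+\mu^2\nrm(d).
\]
The symmetric element $\zeta^{-1}$ has the same line as $d$. If its trace vanished modulo $\qq_0$, then $(\zeta^{-1})^*\equiv-\zeta^{-1}$, and $d$ would not be generic. So Hensel's lemma provides an integral $\mu$ for which the norm is $\rho_{\qq_0}$. Here, and for $\pp\in\Sigma$, we take $\theta$ to be the trace zero part of $d\tau^{-1}$, a non-zero element of $H$.

Now let $\qq$ be the norm of another factor, with line $u$. Work modulo $\qq$, in an orthogonal basis whose first vector spans $u$. Let $c$ be the upper right entry of $\zeta$, and let $t=\rho_\qq/\nrm(d)$. Put $r=d\xi_1$ and $r'=d\xi_1\xi_2$, using the first applicable row of the following table.
\[
\begin{array}{l|l|l}
&\xi_1&\xi_2\\\hline
c=0&\diag(1,t)&1\\
t\text{ is a square}&1&1\\
-\delta\text{ is a square}&\diag(1,t)&M(\xi_1^{-1}\zeta)\\
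-\delta t\text{ is a square}&M(\zeta)&1
\end{array}
\]
Some row applies, since $\kappa$ is finite. In each case $(r,r')$ is a bridge, both norms lie in the square class of $\rho_\qq$, and $u\xi_1,u\xi_1\xi_2\in\{u,u^\perp\}$. Lift $\theta$ to an invertible integral element of $\Theta_\qq$, lift $z_1,z_2$ to $\oo_\qq[\theta]$, and rescale them to make the norms exactly $\rho_\qq$.

Let $\mathcal A$ be the set of Artin primes in $\mathcal P$ that do not divide $\nrm(b)$ and are norms of prepared elements. By Lemma \ref{small}, $\rho$ is a limit of $\mathcal A$. Apply Proposition \ref{pencil} with $t_1=\nrm(\tau)$ and $t_2=\nrm(d)$; the hypothesis on $\Theta$ holds by (F1). We obtain a global bridge $(r,r')$, close to the local ones, consisting of prime elements with distinct norms in $\mathcal A$. At $\Sigma$, they are close to scalar multiples of $d$, which satisfies $d^*\notin R^1d$. So they are generic, and $r'$ is ripe. By the condition at $\qq_0$, the element $gr$ is a response to $b$. It is neutral, so $gr\in B_1$.

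Consider a blocking denominator of $gr$. Suppose first that it is $r$. By (F2), and because the norm of $r$ is an Artin prime, the blocking class contains $\varepsilon r^{-1}r'$ for some $\varepsilon\in\oo^\times$. Then $\varepsilon gr'$ is a neutral response, and it has more ripe factors than $b$. Suppose instead that the blocking denominator is another factor, which is not ripe. Choose a free response that replaces $r$ by a prepared element of the same norm and leaves the remaining factors alone. That element is ripe, so again there are more ripe factors than in $b$. Both cases contradict $b\in B_1$.

\smallskip
\emph{Step 2: no blocking denominator of an element of $B_2$ has depth $0$.}
Suppose that $b=gd\in B_2$, where $d$ is a blocking denominator and $d\in Z_\pp(\tau)$ for all $\pp\in\Sigma$. By Step 1, $d$ is not prepared. Choose a free response $gr$ with $r\in Z_\pp(\tau)$ for all $\pp\in\Sigma$. By Lemma \ref{small}, we may arrange that its norm $\qq_1$ is also the norm of a prepared element. We require the line $u$ of each other factor to become a line $s\in\{u,u^\perp\}$ different from $ud^{-1}\tau$. Keeping $r$ off finitely many planes, we may also assume that the plane $L=rH^+\cap\tau H^+$ is not contained in $\mathcal X$. The response is neutral, so $gr\in B_2$.

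By Step 1, a blocking denominator of $gr$ is not prepared. If it is a factor other than $r$, choose a free response that replaces $r$ by a prepared element and leaves the remaining factors alone. This lies in $B_1$ and has more prepared factors than $b$, a contradiction.

So the blocking denominator is $r$. Apply Lemma \ref{plane} to $L$, with the following local data.
\begin{itemize}
\item At $\pp\in\Sigma$, take a point of $L_\pp\cap Y_\pp(\tau)$ off $\mathcal X$.
\item At $\qq_1$, the plane $L$ contains a unit $y_1$ by (F1). By (F2), we can scale it so that $r^{-1}y_1$ lies in the blocking class.
\item At the norm of any other factor, with line $s$, we have $sr^{-1}\tau=ud^{-1}\tau\neq s$. So $M(r^{-1}\tau)$ is defined in an orthogonal basis whose first vector lifts $s$. Take $rM(r^{-1}\tau)$, which lies in the completion of $L$.
\end{itemize}
At all remaining primes, $L$ contains a unit by (F1). We obtain a prepared element $y\in L$, with a new norm in $\mathcal P$, such that $gy$ is a neutral response to $gr$. It lies in $B_1$ and has more prepared factors than $b$, which is again a contradiction.

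\smallskip
\emph{Step 3.} Choose $b=gd\in B_2$ for which the sum of the depths of the factors is least, where $d$ is a blocking denominator. By Steps 1 and 2, $d$ is not prepared and has depth $e\geq1$. For a suitable $\tau$ and each $\pp\in\Sigma$, the set $d\Lambda_\pp^\times$ meets the open set $Z_\pp(\tau)(\Lambda_\pp^\times)^{e-1}$. So some free response replaces $d$ by an element of smaller depth and leaves the other factors alone. It lies in $B_2$, contradicting the choice of $b$.
\end{proof}

\begin{theorem}\label{definite theorem}
If $H$ is totally definite and $K\neq\QQ$, then $R$ is $\ddagger$-Euclidean.
\end{theorem}

\begin{proof}
Suppose that $B$ is not empty. If $b=gd\in B$ has a ripe blocking denominator $d$, then by (F2) the blocking class contains $\varepsilon d^{-1}\tau$ for some $\varepsilon\in\oo^\times$ and $\tau\in\TT$. So $\varepsilon g\tau$ is bad. For $\TT=\TT_1$ this is impossible, as $\Omega$ has dropped. For $\TT=\TT_2$, it is an element of $B$ with a larger value of $\nu$.

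If $R$ is unobstructed, a suitable free response to any element of $B$ is clean for $\TT_1$. Proposition \ref{core} then gives a ripe blocking denominator, a contradiction.

Let $R$ be obstructed. Suppose that $b=gd\in B$ has a blocking denominator $d$ of norm $\pp_0$. By Lemma \ref{invert}, the blocking class contains, locally at $\pp_0$, an element $\eta^{-1}$ with $\eta\in\Lambda_{\pp_0}$ and $d\eta^{-1}$ a unit. Since $d(\eta^{-1}+q)=d\eta^{-1}(1+\eta q)$, Lemma \ref{generation}(2) lets us choose a free response $gr$ with $r\in G_{\pp_0}$. By the definition of $\mathcal P$, we can also make every other factor generic and of finite $\TT_1$-depth. This response is clean for $\TT_1$ and has a smaller value of $\nu$ than $b$.

Applying Proposition \ref{core} to a $\TT_1$-clean element with $\nu$ minimal now shows that $B$ has no $\TT_1$-clean elements. By the previous paragraph, no element of $B$ has a blocking denominator of norm $\pp_0$. Finally, choose $b\in B$ with $\nu(b)$ maximal. A suitable free response has the same $\nu$ and is clean for $\TT_2$. By Proposition \ref{core}, some element of $B$ with this value of $\nu$ has a blocking denominator that is ripe for $\TT_2$. This produces an element of $B$ with larger $\nu$, which is impossible.
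\end{proof}

\section{Completing the Enumeration:}

We drop the assumption on the class number, and work out when it holds.

\begin{proof}[Proof of Theorems \ref{main} and \ref{enum}]
Let $\Lambda$ be maximal. By Lemma \ref{local}, the completions of $R$, and hence its class number, depend only on $(H,\ddagger)$. We first check that the class number is $1$ exactly under the conditions of Theorem \ref{enum}.

If $H$ is not totally definite, Eichler's theorem identifies the class set with the quotient of $\widehat K^\times$ by $\nrm(\widehat R^\times)$ and the elements of $K^\times$ that are positive at the ramified real places. The group $\nrm(R_\pp^\times)$ is $\oo_\pp^{\times2}$ at the odd primes of $T$ and $\oo_\pp^\times$ elsewhere. This gives condition (1).

If $H$ is totally definite, let $\OO'$ be obtained from $R$ by passing to the maximal order at each prime of $T$. It is hereditary of level $\NN$. Then $R$ has class number $1$ if and only if $\OO'$ does and $\OO'^\times$ maps onto $\prod_{\pp\in T}\OO_\pp'^\times/R_\pp^\times$. By Lemma \ref{exceptional}, this forces $T$ to be empty or to consist of one dyadic prime $\pp$. In the latter case, the quotient has odd order $N\pp+1$, and the kernel of the map from $\OO'^\times/\oo^\times$ is a $2$-group. This gives condition (2).

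By Proposition \ref{necessary} and Theorems \ref{indefinite} and \ref{definite theorem}, only the definite, rational algebras remain. There, the hereditary orders of class number $1$ have discriminant and level \cite{KV10}
\[
(2,1),\ (2,3),\ (2,5),\ (2,11),\ (3,1),\ (3,2),\ (5,1),\ (5,2),\ (7,1),\ (13,1).
\]
These give ten algebras with involution for which $T$ is empty. If $T=\{2\}$, then $[\OO'^\times:\ZZ^\times]=12/(\NN+1)$ must be divisible by $3$, which gives two more, with $m=1$ and $m=3$. In eleven of these twelve cases, Sheydvasser \cite[Section 6]{She20} exhibits a maximal $\ddagger$-order for which $\OO^+$ has covering radius less than $1$. By Lemma \ref{genus}, every maximal lattice has the same covering radius, so the norm is a stathm whenever $\OO^+$ is maximal. The twelfth case is the excluded one, and it contains no $\ddagger$-Euclidean order by \cite[Theorem 1.2]{She20}.
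\end{proof}

\section{Open Problems and Counter-Examples:}\label{last}

Theorem \ref{enum} answers Open Problems 3 and 5 of \cite{She20} affirmatively. If one $\ddagger$-order of $H$ is $\ddagger$-Euclidean, then so is every maximal $\ddagger$-order, and there are infinitely many $\ddagger$-Euclidean orders already over $\QQ$. It also determines the algebras with involution that occur in Open Problem 4, although we have not tabulated the individual orders. The next result settles the quaternionic case of Open Problem 2 over number fields.

\begin{corollary}
Let $\OO\subset H$ be a hereditary order of class number $1$, other than the definite, rational order of discriminant $2$ and level $11$. Then $\OO$ is $\ddagger$-Euclidean for some orthogonal involution $\ddagger$. In particular, this holds for every Euclidean order.
\end{corollary}

\begin{proof}
The ideal $\disc(\OO)$ is the norm of a principal right ideal, so it has a generator $m$ that is positive at the ramified real places. Then $-m$ is a non-square at every ramified place, so $k^2=-m$ for some $k\in H^0$. For the resulting involution, $T$ is empty and $\NN$ is the level of $\OO$. By Lemma \ref{local}, a maximal lattice containing $1$ generates a hereditary order of level $\NN$. This order has class number $1$, so it is conjugate to $\OO$, and Theorem \ref{main} applies. Euclidean orders are maximal and have class number $1$ \cite{CCL13}.
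\end{proof}

\begin{remark}
One cannot replace $\OO_0$ by $\OO$ in condition (3) of Theorem \ref{main}. Let $H=\left(\frac{2,5}{\QQ}\right)$ and $k^2=2$. The maximal $\ddagger$-orders are maximal orders of an indefinite, rational algebra, so they have class number $1$. But $T=\{5\}$, so none of them is $\ddagger$-Euclidean.
\end{remark}

\begin{remark}
In \cite{She21}, Sheydvasser asks for a $\ddagger$-Euclidean order that is not norm $\ddagger$-Euclidean. Let $H$ be the rational algebra of discriminant $6$, and let $k^2=246=6\cdot41$. Then $T$ is empty, so any maximal $\ddagger$-order is $\ddagger$-Euclidean. Its lattice $\Lambda_{41}$ is isometric to $246x^2+yz$. Choose $\xi\in H^+$ congruent to $(8/41,0,0)$ modulo $\Lambda_{41}$ and integral elsewhere. All norms from $\xi+\Lambda$ lie in $15/41+\ZZ$, so the only candidates of absolute value less than $1$ are $15/41$ and $-26/41$. Since $H^+=H^0k$, these would embed $\QQ(\sqrt{10})$ and $\QQ(\sqrt{-39})$ in $H$, respectively. But $3$ splits in the first field and $2$ splits in the second. So the absolute value of the norm is not a stathm.
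\end{remark}

\begin{problem}
Which of the totally definite orders in Theorem \ref{enum} are norm $\ddagger$-Euclidean? Which admit a multiplicative stathm, as the indefinite ones do by Theorem \ref{indefinite}?
\end{problem}

\begin{problem}
Is there an analog of Theorem \ref{main} for division algebras with an involution of the second kind?
\end{problem}

\end{document}
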